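\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\IM}{\mathcal{IM}_{d-1}}
\newcommand{\bV}{\mathbf V}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\title[Two-phase flow and mean curvature flow]
{A short existence proof for two-phase flow\\ coupled with mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{two-phase fluid, Brakke flow, varifold, almost minimizer of perimeter}

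\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Liu, Sato and Tonegawa for a
non-Newtonian two-phase fluid whose interface carries surface tension and moves,
in the sense of Brakke, by the fluid velocity plus its mean curvature. The phase
field approximation is replaced by an explicit Euler scheme in a compact class of
sets with bounded mean curvature. The proof works in every dimension $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two incompressible viscous fluids in the torus
$\Om=(\R/\mathbb Z)^d$, $d\geq 2$. At time $t$ they occupy regions $\Om^+(t)$ and
$\Om^-(t)$ with common boundary $\Gamma(t)$, and we put $\varphi=\pm1$ on
$\Om^\pm(t)$. Let $u$ be the velocity, $\Pi$ the pressure and
$e(u)=(\nabla u+\nabla u^T)/2$. The viscous stress is
\[
\tau(\varphi,e(u))=\frac{1+\varphi}{2}\,\tau^+(e(u))+\frac{1-\varphi}{2}\,\tau^-(e(u)).
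\]
Here $\tau^\pm$ are continuous maps of the space of symmetric $d\times d$ matrices
into itself. For some $\nu_0>0$ and $p>\frac{d+2}{2}$ they satisfy
\begin{equation}\label{tau}
\begin{gathered}
\tau^\pm(s):s\geq\nu_0|s|^p,\qquad |\tau^\pm(s)|\leq\nu_0^{-1}(1+|s|^{p-1}),\\
(\tau^\pm(s)-\tau^\pm(\hat s)):(s-\hat s)\geq0
\end{gathered}
\end{equation}
for all $s,\hat s$, where $A:B={\rm tr}(AB)$. Denote by $n$, $H$ and $V_\Gamma$ the
unit normal, the mean curvature vector and the normal velocity of $\Gamma(t)$.
Given constants $\ka_1,\ka_2>0$, the equations are
\begin{gather}
\partial_tu+u\cdot\nabla u=\dv\tau(\varphi,e(u))-\nabla\Pi
+\ka_1H\,\cH^{d-1}\lfloor_{\Gamma(t)},\qquad \dv u=0,\label{fluid}\\
V_\Gamma=(u\cdot n)n+\ka_2H.\label{motion}
\end{gather}
The work done by surface tension on the fluid cancels the change of surface energy
due to transport, so that for smooth solutions
\[
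\frac{d}{dt}\Big\{\frac12\int_\Om|u|^2dx+\ka_1\cH^{d-1}(\Gamma(t))\Big\}
=-\int_\Om\tau(\varphi,e(u)):e(u)\,dx-\ka_1\ka_2\int_{\Gamma(t)}|H|^2d\cH^{d-1}.
\]

Liu, Sato and Tonegawa \cite{LST2} proved for $d=2,3$ that
\eqref{fluid}--\eqref{motion} has a global weak solution, with \eqref{motion}
understood in the sense of Brakke \cite{Brakke}. They couple a Galerkin system to
the Allen--Cahn equation by a fixed point argument. Most of the work is done in
\cite{LST1}, which bounds the density ratios of the diffuse surface energy. This
requires control of the discrepancy between the two parts of that energy. The
integrality of the limit then comes from the theorem of R\"oger and Sch\"atzle
\cite{RS}.

Our aim is to prove this existence theorem without a diffuse interface. The
statement is Theorem \ref{main}. It holds for all $d\geq2$. In one respect, the
list of parameters on which the time $T_1$ in (vi) depends, it says less than the
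wording of \cite{LST2}; see Remark \ref{remT1}.

The construction rests on two observations. Write $P$ for the perimeter and let
$\La$ be large. First, replace a set $A$ by a minimizer of
$G\mapsto P(G)+\La|G\sd A|$. The new set has mean curvature bounded by $\La$. The
volume changed is at most $1/\La$ times the perimeter saved, so the total change
stays small however often we repeat the operation. Moreover the replacement does
not increase the perimeter weighted by any $\phi$ with $|\nabla\phi|\leq\La\phi$.
Second, the sets obtained in this way form a compact class, on which the associated
varifold depends continuously on the set. Hence finitely many smooth vector fields
suffice to approximate the velocity \eqref{motion}. We push the set along one of
them for a short time, replace it, and repeat, while the fluid takes an explicit
Euler step. The approximate interfaces are true boundaries with true mean
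curvature, so Huisken's computation and Allard's compactness theorem apply to them
directly. We use no result of \cite{LST1,LST2}, no existence theorem for mean
curvature flow, no regularity theory and no fixed point theorem.

We mention the closest earlier work. Generalized solutions for $\ka_2=0$ are due to
Plotnikov \cite{Plotnikov} and Abels \cite{Abels}. For prescribed $u$, Takasao and
Tonegawa \cite{TT} extended \cite{LST1} to all dimensions. Y.~Liu and Tonegawa
\cite{LT} recently solved the coupled problem for $d=p=2$, a case not covered here.
The last two papers use the Allen--Cahn equation. Alternating an area reducing step
with a smooth deformation is the idea of Brakke \cite{Brakke} and Kim and Tonegawa
\cite{KT}, and the test functions with $|\nabla\phi|\leq\La\phi$ come from there.
In those works only a smoothed mean curvature is controlled, which makes
integrality hard to prove. De Gennaro and Stuvard \cite{DS} showed that the
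Almgren--Taylor--Wang scheme yields Brakke flows for $u=0$ and $d\leq7$. They too
use smooth deformations and a localized comparison inequality, together with
curvature estimates and calibrations. The penalized perimeter and its convex
relaxation are well known \cite{CE,Maggi}, and the finite covering is borrowed from
viability theory \cite{AC}. We have not found the present scheme in the literature.
The idea of obtaining the density bound from the formula of Huisken \cite{Huisken}
and the Meyers--Ziemer inequality is that of \cite{LST1}. The limit in the
interface follows the pattern of \cite{Ilmanen,MR}, and the limit in the stress is
the monotonicity argument of \cite{Lions}, as in \cite{LST2}.

Section 2 fixes the notation, states the general results we quote and gives the main
theorem. Section 3 constructs the approximate solutions. Section 4 proves the
density bound and passes to the limit.

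\section{Preliminaries and main results}

Functions and measures on $\Om$ are identified with their periodic extensions to
$\R^d$. We write $\mu(\phi)=\int_\Om\phi\,d\mu$ and $p'=p/(p-1)$. Note that $p>2$.
The norm $\|\phi\|_{C^k}$ is the largest of the sup norms of the derivatives of
order at most $k$.

\subsection{Function spaces}
Let $\mathcal V$ be the space of smooth divergence-free vector fields on $\Om$, and
$V^{s,q}$ its closure in $W^{s,q}(\Om)^d$. The inner product and norm of $L^2(\Om)$
are $(\cdot,\cdot)$ and $\|\cdot\|$. Let $Y_N\subset\mathcal V$ consist of the
trigonometric polynomials with frequencies $|k|\leq N$, and let
$Q_N:V^{0,2}\to Y_N$ be the orthogonal projection. The union of the $Y_N$ is dense
in $V^{1,p}$, and
\begin{equation}\label{tail}
\|v-Q_Nv\|\leq N^{-1}\|\nabla v\|\qquad(v\in V^{1,2}).
\end{equation}
We use three standard facts \cite{Lions,MNRR}. The first is Korn's inequality
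$\|v\|_{W^{1,p}}\leq c(\|e(v)\|_{L^p}+\|v\|)$. The second is the embedding of
$L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ in $L^{2(d+2)/d}(\Om\times(0,T))$. The third
is that if $u\in L^p(0,T;V^{1,p})$ and $\partial_tu\in L^{p'}(0,T;(V^{1,p})^*)$, then
$u\in C([0,T];V^{0,2})$ and
\begin{equation}\label{chain}
\tfrac12\|u(t)\|^2-\tfrac12\|u(0)\|^2=\int_0^t\langle\partial_tu,u\rangle\,ds.
\end{equation}

\subsection{Varifold notations}
General references are \cite{Maggi,Simon}. A hyperplane $S\in G(d,d-1)$ is
identified with the orthogonal projection onto it, and $v^\perp=v-Sv$. Let $\IM$ be
the set of Radon measures $\mu=\theta\,\cH^{d-1}\lfloor_\Sigma$ on $\Om$ with $\Sigma$
countably $(d-1)$-rectifiable and $\theta$ a positive integer valued function. We
allow $\mu=0$, and say that $\mu$ has \emph{unit density} if $\theta=1$ a.e. The
varifold of $\mu$ is the measure $V_\mu$ on $\Om\times G(d,d-1)$ given by
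$V_\mu(\psi)=\int\psi(x,T_x\mu)\,d\mu$. In integrals against $\mu$ we understand
$S=T_x\mu$. A field $H\in L^1(\mu)^d$ is the \emph{generalized mean curvature} of $\mu$ if
\[
\int S:\nabla X\,d\mu=-\int H\cdot X\,d\mu\qquad\text{for all }X\in C^1(\Om)^d.
\]

For a set $F\subset\Om$ of finite perimeter put $\mu_F=|\nabla\chi_F|\in\IM$,
$P(F)=\mu_F(\Om)$, $V_F=V_{\mu_F}$ and $\varphi_F=2\chi_F-1$. Its mean curvature, if it
exists, is $H_F$. Sets are identified modulo null sets, and $F_j\to F$ means
$|F_j\sd F|\to0$. By Reshetnyak's continuity theorem \cite[Chapter 20]{Maggi},
$F_j\to F$ and $P(F_j)\to P(F)$ imply $V_{F_j}\to V_F$.

\begin{thm}[Allard {\cite[6.4]{Allard}}, White {\cite[Theorem 1.2]{White}}]\label{AW}
Suppose that $F_j\to F$, $\mu_{F_j}\to\mu$ and
$\sup_j\int|H_{F_j}|^2d\mu_{F_j}<\infty$. Then $\mu\in\IM$ and $V_{F_j}\to V_\mu$.
Moreover $\mu=\mu_F+2\mu'$ for some $\mu'\in\IM$.
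\end{thm}

The last assertion is White's theorem for the boundary currents of the $F_j$. We
need it only for the second half of Theorem \ref{main}(vi).

\begin{thm}[Hutchinson {\cite[Theorem 4.4.2]{Hutchinson}}]\label{pairs}
Let $\lambda_j\to\lambda$ be Radon measures on a compact subset of a Euclidean
space, and let $g_j$ be vector valued functions with
$\sup_j\int|g_j|^2d\lambda_j<\infty$. Along a subsequence,
$g_j\lambda_j\to g\lambda$ for some $g\in L^2(\lambda)$, and
$\int\phi|g|^2d\lambda\leq\liminf\int\phi|g_j|^2d\lambda_j$ for every continuous
$\phi\geq0$.
\end{thm}

\subsection{Weak formulation of the motion law}
For a Radon measure $\mu$ on $\Om$ let
\[
D(\mu)=\sup_{x\in\Om,\ 0<r<1/2}\frac{\mu(B_r(x))}{\omega_{d-1}r^{d-1}} .
\]
The following inequality is stated in the form obtained from the one on $\R^d$ by a
partition of unity.

\begin{thm}[Meyers--Ziemer \cite{MZ}]\label{thmMZ}
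For $\phi\in C^1(\Om)$,
\[
\int_\Om|\phi|\,d\mu\leq c(d)D(\mu)\int_\Om(|\phi|+|\nabla\phi|)\,dx.
\]
\end{thm}

The choice $\phi=|v|^2$ gives
\begin{equation}\label{trace}
\int_\Om|v|^2d\mu\leq c(d)D(\mu)\,\|v\|\,\|v\|_{W^{1,2}} .
\end{equation}
So if $D(\mu)<\infty$, every $v\in W^{1,2}(\Om)^d$ has a trace in $L^2(\mu)^d$, defined
by density. If in addition $\mu\in\IM$ has mean curvature $H\in L^2(\mu)^d$, we set for
$\phi\in C^1(\Om)$
\[
\cB(\mu,v,\phi)=\int_\Om(\nabla\phi-\phi H)\cdot(\ka_2H+v^\perp)\,d\mu .
\]
In all other cases $\cB(\mu,v,\phi)=-\infty$. Brakke's form of \eqref{motion} requires
that $\mu_t(\phi)$ grow at a rate at most $\cB(\mu_t,u,\phi)$ whenever $\phi\geq0$.
When $SH=0$, as it will be below, we have
\begin{equation}\label{Bnormal}
\cB(\mu,v,\phi)=\int_\Om\big((\nabla\phi)^\perp-\phi H\big)\cdot(\ka_2H+v)\,d\mu .
\end{equation}

\subsection{The main results}
Let $u_0\in V^{0,2}$, and let $\Om^+(0)\subset\Om$ be an open set with $C^1$ boundary.
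Put
\[
E_0=\tfrac12\|u_0\|^2+\ka_1\cH^{d-1}(\partial\Om^+(0)),\qquad D_0=D(\mu_{\Om^+(0)}).
\]
Since the boundary is locally a graph of small slope, there are $\theta_0<2$ and
$r_0>0$ with
\begin{equation}\label{flat}
\mu_{\Om^+(0)}(B_r(x))\leq\theta_0\,\omega_{d-1}r^{d-1}\qquad(x\in\Om,\ 0<r<r_0).
\end{equation}

\begin{thm}\label{main}
Let $d\geq2$ and $p>\frac{d+2}2$, assume \eqref{tau}, and let $u_0$, $\Om^+(0)$ be as
above. There are
\begin{enumerate}
\item[(a)] $u\in L^\infty([0,\infty);V^{0,2})\cap L^p_{loc}([0,\infty);V^{1,p})$ with
$\partial_tu\in L^{p'}_{loc}([0,\infty);(V^{1,p})^*)$,
\item[(b)] Radon measures $\mu_t$, $t\geq0$, which belong to $\IM$ for a.e.\ $t$,
\item[(c)] $\varphi\in BV_{loc}(\Om\times[0,\infty))\cap L^\infty([0,\infty);BV(\Om))
\cap C^{1/2}_{loc}([0,\infty);L^1(\Om))$,
\end{enumerate}
with the following properties.
\begin{enumerate}
\item[(i)] For a.e.\ $t$ the measure $\mu_t$ has a generalized mean curvature $H$, and
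$\int_0^\infty\!\int|H|^2d\mu_tdt<\infty$. If $T>0$, $v\in C^\infty([0,T];\mathcal V)$ and
$v(T)=0$, then
\begin{multline*}
\int_0^T\!\!\int_\Om\big\{-u\cdot\partial_tv+(u\cdot\nabla u)\cdot v
+\tau(\varphi,e(u)):e(v)\big\}\,dxdt\\
=(u_0,v(0))+\ka_1\int_0^T\!\!\int_\Om H\cdot v\,d\mu_tdt .
\end{multline*}
\item[(ii)] For every $T\geq0$,
\begin{multline*}
\tfrac12\|u(T)\|^2+\ka_1\mu_T(\Om)+\int_0^T\!\!\int_\Om\tau(\varphi,e(u)):e(u)\,dxdt\\
+\ka_1\ka_2\int_0^T\!\!\int_\Om|H|^2d\mu_tdt\leq E_0 .
\end{multline*}
\item[(iii)] If $\phi\in C^2(\Om)$ and $\phi\geq0$, then $\cB(\mu_t,u(t),\phi)$ belongs to
$L^1_{loc}([0,\infty))$, and for all $0\leq t_1<t_2$
\[
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\leq\int_{t_1}^{t_2}\cB(\mu_t,u(t),\phi)\,dt .
\]
\item[(iv)] For every $T$, $\sup_{0\leq t\leq T}D(\mu_t)$ is bounded by a constant
depending only on $d,E_0,D_0,T,p,\nu_0,\ka_1,\ka_2$.
\item[(v)] For every $t\geq0$ we have $\varphi(\cdot,t)=\varphi_{F(t)}$ for a set $F(t)$
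with $\mu_{F(t)}\leq\mu_t$. In particular $\spt\mu_{F(t)}\subset\spt\mu_t$. Also
$F(0)=\Om^+(0)$ and $\mu_0=\mu_{\Om^+(0)}$.
\item[(vi)] There is $T_1>0$, depending only on $d,E_0,D_0,p,\nu_0,\ka_1,\ka_2$ and on
$\theta_0,r_0$ in \eqref{flat}, such that for a.e.\ $t\in[0,T_1]$ the measure $\mu_t$ has
unit density and equals $\mu_{F(t)}$.
\end{enumerate}
\end{thm}

\begin{rem}\label{remT1}
For $d=2,3$ this contains the main theorem of \cite{LST2}, with one qualification.
In the arXiv version of that paper, $\theta_0$ and $r_0$ are not listed among the
parameters of $T_1$. If $D_0<2$ we can take $\theta_0=D_0$ and $r_0=1/2$, and we get
exactly the dependence listed there. If $D_0\geq2$, our $T_1$ also depends on the scale
$r_0$ of the initial interface, and we do not prove that this can be avoided. For
(vi), \cite{LST2} only refers to \cite{LST1}, and the corresponding theorem in
\cite{TT} asserts just the existence of some $T_1>0$. The numbers $E_0$ and $D_0$ do not
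control the distance between two sheets of $\partial\Om^+(0)$. A time depending on them
alone would amount to a multiplicity one theorem for arbitrarily close sheets,
which a bound on Gaussian densities cannot give.
\end{rem}

\section{Existence of approximate solution}

Fix $\La\geq1$. For a set $A$ of finite perimeter, we call any minimizer of
\[
G\mapsto P(G)+\La|G\sd A|
\]
a \emph{replacement} of $A$. One exists by compactness and lower semicontinuity. Let
$\cM_\La$ be the class of sets which are replacements of themselves, that is,
\[
\cM_\La=\{F:\ P(F)\leq P(G)+\La|G\sd F|\text{ for all }G\}.
\]
By the triangle inequality, every replacement lies in $\cM_\La$. We call
$\phi\in C^1(\Om)$ \emph{admissible} if $|\nabla\phi|\leq\La\phi$. Such a function is
non-negative.

We record two formulas for the flow $\Phi_h$ of a smooth vector field $X$. Put
\[
L_X(F,\phi)=\int_\Om(\nabla\phi\cdot X+\phi\,S:\nabla X)\,d\mu_F .
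\]
There is a constant $C_X$ such that for all $F$ of finite perimeter, $\phi\in C^2(\Om)$
and $|h|\leq1$,
\begin{align}
|\mu_{\Phi_h(F)}(\phi)-\mu_F(\phi)-hL_X(F,\phi)|&\leq C_Xh^2\|\phi\|_{C^2}P(F),\label{push1}\\
|\Phi_h(F)\sd F|&\leq|h|\int_\Om|X\cdot n|\,d\mu_F+C_Xh^2P(F).\label{push2}
\end{align}
The first is the area formula with a Taylor expansion. For the second, integration
along the flow gives
$\|g\circ\Phi_{-h}-g\|_{L^1}\leq|h|(1+C_X|h|)\int|X\cdot\nabla g|\,dx$ for smooth $g$.
Apply this to mollifications of $\chi_F$.

\begin{lemma}\label{class}
\begin{enumerate}
\item[(1)] If $F$ is a replacement of $A$ and $\phi$ is admissible, then
$\mu_F(\phi)\leq\mu_A(\phi)$.
\item[(2)] If $F,G\in\cM_\La$ and $\phi\in C^1(\Om)$, then
$|\mu_F(\phi)-\mu_G(\phi)|\leq4\La\|\phi\|_{C^1}|F\sd G|$.
\item[(3)] If $F\in\cM_\La$ and $0<r<1/2$, then $\mu_F(B_r(x))\leq c(d)(1+\La r)r^{d-1}$.
\item[(4)] $\cM_\La$ is compact, and $F\mapsto V_F$ is continuous on it.
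\item[(5)] Every $F\in\cM_\La$ has a mean curvature with $SH_F=0$ and $|H_F|\leq\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a replacement of $A$, let $G$ have finite perimeter and let $\phi\geq0$ be
$C^1$. We claim that
\begin{equation}\label{compare}
\mu_F(\phi)+\La\int_{F\sd A}\phi\,dx\leq\mu_G(\phi)+\La\int_{G\sd A}\phi\,dx
+\int_{F\sd G}|\nabla\phi|\,dx .
\end{equation}
We may assume $\phi\leq1$. Put $w=(1-\phi)\chi_F+\phi\chi_G$. Compare $F$ with the sets
$\{w>s\}$ and integrate over $0<s<1$. By the coarea formula,
\[
P(F)+\La|F\sd A|\leq|\nabla w|(\Om)+\La\int_\Om|w-\chi_A|\,dx .
\]
Now \eqref{compare} follows from
\begin{gather*}
|\nabla w|(\Om)\leq\mu_F(1-\phi)+\mu_G(\phi)+\int_{F\sd G}|\nabla\phi|\,dx,\\
|w-\chi_A|\leq(1-\phi)\chi_{F\sd A}+\phi\chi_{G\sd A}.
\end{gather*}

Taking $G=A$ gives (1). Taking $A=F\in\cM_\La$ gives
$\mu_F(\phi)\leq\mu_G(\phi)+\int_{F\sd G}(\La\phi+|\nabla\phi|)\,dx$. We obtain (2) by
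symmetry, writing a general $\phi$ as $(\phi+\sup|\phi|)-\sup|\phi|$. We obtain (3) with
$G=\emptyset$ and $\phi$ the periodization of a cut-off function of $B_{2r}(x)$.

Comparison with $\emptyset$ shows $P\leq\La$ on $\cM_\La$, and $\cM_\La$ is closed by lower
semicontinuity. So it is compact. By (2) the perimeter is continuous on it, and
Reshetnyak's theorem gives (4).

Finally compare $F\in\cM_\La$ with $\Phi_{\pm h}(F)$ and let $h\to0$. By \eqref{push1} and
\eqref{push2},
\[
\Big|\int S:\nabla X\,d\mu_F\Big|\leq\La\int|X\cdot n|\,d\mu_F .
\]
The first variation is thus a linear functional of $X\cdot n\in L^1(\mu_F)$ of norm at
most $\La$. It is represented by a function bounded by $\La$, which proves (5).
\end{proof}

Fix also $N\in\mathbb N$. A \emph{state} is a pair $z=(v,F)\in Y_N\times\cM_\La$, and the
distance between two states is $\|v-v'\|+|F\sd F'|$. Put
\[
\cE(z)=\tfrac12\|v\|^2+\ka_1P(F),\qquad m(z)=\int_\Om|\ka_2H_F+v|\,d\mu_F ,
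\]
and define $f(z)\in Y_N$ by requiring that, for $w\in Y_N$,
\begin{equation}\label{force}
(f(z),w)=\int_\Om\big\{v\otimes v:\nabla w-\tau(\varphi_F,e(v)):e(w)\big\}\,dx
+\ka_1\int_\Om H_F\cdot w\,d\mu_F .
\end{equation}
Since $\dv v=0$, \eqref{Bnormal} and \eqref{force} give
\begin{equation}\label{cancel}
(f(z),v)+\ka_1\cB(\mu_F,v,1)=-\int_\Om\tau(\varphi_F,e(v)):e(v)\,dx
-\ka_1\ka_2\int_\Om|H_F|^2d\mu_F\leq0 .
\end{equation}

\begin{thm}\label{approx}
Let $T,\delta>0$. There is a step function $z=(u,F):[0,T]\to Y_N\times\cM_\La$ such that
$F(0)$ is a replacement of $\Om^+(0)$ and the following holds, with $\mu_t=\mu_{F(t)}$, for
all $0\leq t_1\leq t_2\leq T$. If $\phi\in C^2(\Om\times[0,t_2])$ and each $\phi(\cdot,t)$ is
admissible, then
\begin{equation}\label{A1}
\mu_t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}
\big\{\cB(\mu_t,u,\phi)+\mu_t(\partial_t\phi)\big\}\,dt+\delta\|\phi\|_{C^2}.
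\end{equation}
Moreover
\begin{gather}
|F(t_1)\sd F(t_2)|\leq2\int_{t_1}^{t_2}m(z)\,dt+\frac{E_0+1}{\ka_1\La}+\delta,\label{A2}\\
\Big\|u(t_2)-Q_Nu_0-\int_0^{t_2}f(z)\,dt\Big\|\leq\delta,\label{A3}\\
\tfrac12\|u(t_2)\|^2\leq\tfrac12\|u_0\|^2+\int_0^{t_2}(f(z),u)\,dt+\delta.\label{A4}
\end{gather}
\end{thm}

We work in the compact set $K$ of states with $\cE\leq E_0+1$. Let $0<\ep<1$. In the
rest of this section, $c$ denotes constants which may depend on $N$, $\La$, $T$ and the
data, but not on $\ep$. Since $|H_F|\leq\La$ and $Y_N$ has finite dimension,
\begin{equation}\label{onK}
\|f(z)\|+m(z)+P(F)\leq c,\qquad|\cB(\mu_F,v,\phi)|\leq c\|\phi\|_{C^1}
\qquad\text{for }z=(v,F)\in K.
\end{equation}
The next lemma says that the velocity of one state can be used for all nearby
states.

\begin{lemma}\label{step}
Each $z=(v,F)\in K$ has a neighborhood $U_z$ in $K$ of diameter at most $\ep$, and a number
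$h_z\in(0,\ep]$, with the following property. For $\bar z=(\bar v,\bar F)\in U_z$ and
$0<h\leq h_z$ there is a state $z^+=(v^+,F^+)$ such that $v^+=\bar v+hf(z)$ and
\begin{gather}
\mu_{F^+}(\phi)-\mu_{\bar F}(\phi)\leq h\big\{\cB(\mu_F,v,\phi)+c\ep\|\phi\|_{C^2}\big\}
\quad\text{for admissible }\phi\in C^2(\Om),\label{S1}\\
|F^+\sd\bar F|+\La^{-1}\big(P(F^+)-P(\bar F)\big)\leq h\{2m(z)+c\ep\},\label{S2}\\
\tfrac12\|v^+\|^2-\tfrac12\|\bar v\|^2\leq h\{(f(z),v)+c\ep\}.\label{S3}
\end{gather}
\end{lemma}

\begin{proof}
Choose a smooth field $X$ with $\int|X-(\ka_2H_F+v)|\,d\mu_F\leq\ep$. The definition of
$H_F$, applied to $\phi X$, gives
$L_X(F,\phi)=\int((\nabla\phi)^\perp-\phi H_F)\cdot X\,d\mu_F$. Hence by \eqref{Bnormal}
\[
|L_X(F,\phi)-\cB(\mu_F,v,\phi)|\leq c\ep\|\phi\|_{C^1}.
\]
The functions $(x,S)\mapsto\nabla\phi\cdot X+\phi\,S:\nabla X$ with $\|\phi\|_{C^2}\leq1$ are
bounded and equicontinuous. By Lemma \ref{class}(4) we can therefore take $U_z$ so
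small that, for $\bar z\in U_z$ and all $\phi\in C^2(\Om)$,
\[
|L_X(\bar F,\phi)-L_X(F,\phi)|\leq\ep\|\phi\|_{C^2},\qquad
\int|X|\,d\mu_{\bar F}\leq m(z)+2\ep .
\]
Take $h_z\leq\ep$ with $C_Xh_z\leq\ep$. Put $A=\Phi_h(\bar F)$ and let $F^+$ be a replacement
of $A$. Then \eqref{S1} follows from Lemma \ref{class}(1) and \eqref{push1}.

Since $P(F^+)+\La|F^+\sd A|\leq P(A)$, the left side of \eqref{S2} is at most
\[
|A\sd\bar F|+\La^{-1}\big(P(A)-P(\bar F)\big).
\]
Each of these two terms is at most $h\int|X|\,d\mu_{\bar F}+c\ep h$. For the first this is
\eqref{push2}. For the second it follows from \eqref{push1} and $|H_{\bar F}|\leq\La$. This
proves \eqref{S2}. The left side of \eqref{S3} equals
$h(f(z),\bar v)+\frac12h^2\|f(z)\|^2$, so \eqref{S3} follows from \eqref{onK},
$\|\bar v-v\|\leq\ep$ and $h\leq\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $\bar z_0$ consist of $Q_Nu_0$ and a replacement of $\Om^+(0)$. Then
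$\cE(\bar z_0)\leq E_0$. Cover $K$ by finitely many $U_z$, one of them with center
$z=\bar z_0$. Choose $h=T/M$, $M\in\mathbb N$, smaller than all the corresponding $h_z$.

Given $\bar z_k=(\bar v_k,\bar F_k)\in K$, pick a center $z_k=(v_k,F_k)$ with
$\bar z_k\in U_{z_k}$, taking $z_0=\bar z_0$. Let $\bar z_{k+1}$ be the state given by Lemma
\ref{step} for $z=z_k$, $\bar z=\bar z_k$. Adding \eqref{S3} to $\ka_1$ times \eqref{S1} with
$\phi=1$, and using \eqref{cancel}, we get
$\cE(\bar z_{k+1})\leq\cE(\bar z_k)+c\ep h$. So for small $\ep$ the states $\bar z_k$ stay in $K$
for $k\leq M$. We define $z(t)$ to be the \emph{center} $z_k$, where $k=\lfloor t/h\rfloor$.

Let $\phi$ be as in \eqref{A1}, put $\phi_k=\phi(\cdot,kh)$ and suppose $(k+1)h\leq t_2$. By
\eqref{S1},
\begin{align*}
\mu_{\bar F_{k+1}}(\phi_{k+1})-\mu_{\bar F_k}(\phi_k)
&\leq h\cB(\mu_{F_k},v_k,\phi_{k+1})+\int_{kh}^{(k+1)h}\mu_{\bar F_k}(\partial_t\phi)\,dt
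+c\ep h\|\phi\|_{C^2}\\
&\leq\int_{kh}^{(k+1)h}\big\{\cB(\mu_t,u,\phi)+\mu_t(\partial_t\phi)\big\}\,dt+c\ep h\|\phi\|_{C^2}.
\end{align*}
In the second line we used \eqref{onK}, $h\leq\ep$ and Lemma \ref{class}(2). Sum over
$\lfloor t_1/h\rfloor\leq k<\lfloor t_2/h\rfloor$. At the two ends, we change $\bar F_k$ to $F_k$
and the grid times to $t_1,t_2$. For the same three reasons this costs at most
$c\ep\|\phi\|_{C^2}$. We obtain \eqref{A1} with $c\ep$ in place of $\delta$.

In the same way, summing \eqref{S2}, the identities $\bar v_{k+1}-\bar v_k=hf(z_k)$, and
\eqref{S3} gives \eqref{A2}, \eqref{A3} and \eqref{A4} with $c\ep$ in place of $\delta$. In
\eqref{A2} the perimeter terms telescope, and $\ka_1P\leq E_0+1$ on $K$. It remains to take
$c\ep\leq\delta$.
\end{proof}

\section{Proof of main theorem}

For $j\in\mathbb N$, let $z^j=(u^j,F^j)$ be given by Theorem \ref{approx} with
\[
N=\La=T=j,\qquad\delta=j^{-d-4}.
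\]
Write $\mu^j_t$, $V^j_t$, $H^j$, $\varphi^j$ for the objects associated with $F^j(t)$. From now
on $T$ is an arbitrary fixed time, and $j\geq T$ is so large that $(1+\ka_1)\delta\leq1$.
Constants $C$ depend only on $d,E_0,D_0,T,p,\nu_0,\ka_1,\ka_2$. Subsequences are not
relabeled. They are chosen diagonally, so that they serve for every $T$.

Add \eqref{A4} to $\ka_1$ times \eqref{A1} with $\phi=1$. By \eqref{cancel}, \eqref{tau} and
Korn's inequality,
\begin{equation}\label{energy}
\sup_{t\leq T}\big\{\|u^j(t)\|^2+\mu^j_t(\Om)\big\}
+\int_0^T\Big\{\|u^j\|_{W^{1,p}}^p+\int_\Om|H^j|^2d\mu^j_t\Big\}\,dt\leq C .
\end{equation}

We begin with the density bound. For $\sigma>0$ let
\begin{gather*}
g_\sigma(x)=(4\pi\sigma)^{-\frac{d-1}2}e^{-|x|^2/4\sigma},\qquad
\rho_\sigma(x)=\sum_{k\in\mathbb Z^d}g_\sigma(x+k),\\
\Theta(\sigma)=\sup_y\mu_{\Om^+(0)}(\rho_\sigma(\cdot-y)).
\end{gather*}
For a periodic measure $\mu$,
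\[
\mu(\rho_\sigma(\cdot-y))=(4\pi\sigma)^{-\frac{d-1}2}\int_0^\infty\frac r{2\sigma}\,
e^{-r^2/4\sigma}\mu(B_r(y))\,dr,
\]
and the right side equals $1$ if $\mu(B_r(y))$ is replaced by $\omega_{d-1}r^{d-1}$. We use
\eqref{flat} for $r<r_0$, and $\mu_{\Om^+(0)}(B_r(y))\leq c(d)D_0(r^{d-1}+r^d)$ for $r\geq r_0$.
This gives
\begin{equation}\label{initial}
\Theta(\sigma)\leq\theta_0+c(d)D_0(1+\sqrt\sigma)\,e^{-r_0^2/8\sigma}.
\end{equation}
In particular $\Theta(\sigma)\leq C$ for $\sigma\leq1+\ka_2T$. Since $p>\frac{d+2}2$, we can fix
$\alpha=\alpha(d,p)$ with
\[
\max\Big\{0,\frac dp-1\Big\}<\alpha<1-\frac2p,\qquad\text{and we put}\quad
\beta=1-\frac2p-\alpha>0 .
\]

\begin{prop}\label{density}
For $0\leq t\leq T$ we have $D(\mu^j_t)\leq C$. Moreover, for $0<\sigma\leq1$ and $y\in\Om$,
\begin{equation}\label{gauss}
\limsup_{j\to\infty}\mu^j_t(\rho_\sigma(\cdot-y))\leq\Theta(\sigma+\ka_2t)+Ct^\beta .
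\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $(v,F)$ be a state, $\mu=\mu_F$, $H=H_F$, and let $\rho$ be a translate of
$\rho_\sigma$ with $\sigma\leq1+\ka_2T$. We show that
\begin{equation}\label{huisken}
\cB(\mu,v,\rho)-\ka_2\mu(\partial_\sigma\rho)\leq\frac1{4\ka_2}\int_\Om\rho|v|^2d\mu
\leq C\sigma^{-\alpha}D(\mu)\|v\|_{W^{1,p}}^2 .
\end{equation}
Let $g$ be the corresponding translate of $g_\sigma$. Direct differentiation gives
$\partial_\sigma g=S:\nabla^2g+|(\nabla g)^\perp|^2/g$ for every hyperplane $S$. Also
$\int_{\R^d}S:\nabla^2g\,d\mu=-\int_{\R^d}(\nabla g)^\perp\cdot H\,d\mu$. Put
$\eta=(\nabla g)^\perp/g-H$. By \eqref{Bnormal}, the left side of \eqref{huisken} equals
\[
\int_{\R^d}g\,(\eta\cdot v-\ka_2|\eta|^2)\,d\mu\leq\frac1{4\ka_2}\int_{\R^d}g|v|^2d\mu .
\]
This is the first inequality.

For the second, $(4\pi\sigma)^{-1/2}\rho$ is the heat kernel of $\Om$. Interpolation between
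$L^1$ and $L^\infty$ gives, for $\frac1l+\frac1{l'}=1$,
\[
\|\rho\|_{L^{l'}}\leq C\sigma^{\frac12-\frac d{2l}},\qquad
\|\rho\|_{L^{l'}}+\|\nabla\rho\|_{L^{l'}}\leq C\sigma^{-\frac d{2l}} .
\]
Let $q=d/\alpha$. Then $2<q<\infty$ and $\frac1q>\frac1p-\frac1d$, so $W^{1,p}\subset L^q$. Apply
Theorem \ref{thmMZ} to $\rho|v|^2$, and then H\"older's inequality with $\frac1l=\frac2q$ and
with $\frac1l=\frac1q+\frac1p$:
\begin{align*}
\int\rho|v|^2d\mu&\leq CD(\mu)\int\big\{(\rho+|\nabla\rho|)|v|^2+\rho|v||\nabla v|\big\}\,dx\\
&\leq CD(\mu)\big\{\sigma^{-\alpha}\|v\|_{L^q}^2
+\sigma^{\frac12-\frac\alpha2-\frac d{2p}}\|v\|_{L^q}\|\nabla v\|_{L^p}\big\}.
\end{align*}
The last exponent is at least $-\alpha$ because $\alpha>\frac dp-1$. This proves \eqref{huisken}.

\emph{Step 2.} To obtain admissible test functions we average translates of $\rho_\sigma$.
Let $k_j(\xi)=c_dj^de^{-j|\xi|}$, with $\int_{\R^d}k_j\,d\xi=1$. Since $|\nabla k_j|=jk_j$ a.e.,
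the function
\[
\phi(x,s)=(k_j*\rho_{\sigma+\ka_2(t-s)})(x-y),\qquad0\leq s\leq t,
\]
is admissible for each $s$. If $j^{-2}\leq\sigma\leq1$, then $\|\phi\|_{C^2}\leq Cj^{d+3}$. By
Lemma \ref{class}(1), $\mu^j_0(\phi(\cdot,0))\leq\Theta(\sigma+\ka_2t)$. The left side of
\eqref{huisken} is linear in $\rho$, so the bound passes to averages of translates. Thus
\eqref{A1} gives
\begin{multline}\label{mono}
\mu^j_t\big((k_j*\rho_\sigma)(\cdot-y)\big)\leq\Theta(\sigma+\ka_2t)+\frac Cj\\
+C\int_0^t(t-s)^{-\alpha}D(\mu^j_s)\|u^j(s)\|^2_{W^{1,p}}\,ds .
\end{multline}

\emph{Step 3.} If $1/j\leq r<1/2$ and $\sigma=r^2$, then $k_j*\rho_\sigma\geq c(d)r^{1-d}$ on
$B_r(0)$, because $\int_{|\xi|<1/j}k_j\,d\xi$ is a dimensional constant. So \eqref{mono} bounds
the density ratios at these radii. Lemma \ref{class}(3) bounds them for $r<1/j$. Hence
\[
D(\mu^j_t)\leq C+C\int_0^t(t-s)^{-\alpha}D(\mu^j_s)\|u^j(s)\|^2_{W^{1,p}}\,ds .
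\]
For $\gamma>0$ let $D_*=\sup_{t\leq T}e^{-\gamma t}D(\mu^j_t)$. It is finite by Lemma
\ref{class}(3). H\"older's inequality and \eqref{energy} yield
\[
D_*\leq C+CD_*\Big(\int_0^\infty(s^{-\alpha}e^{-\gamma s})^{\frac p{p-2}}ds\Big)^{\frac{p-2}p}
\leq C+C\gamma^{-\beta}D_* .
\]
Choosing $\gamma$ with $C\gamma^{-\beta}=1/2$ proves $D(\mu^j_t)\leq C$. By H\"older's inequality
again, the integral in \eqref{mono} is now at most $Ct^\beta$. Since
$k_j*\rho_\sigma\to\rho_\sigma$ uniformly for fixed $\sigma$, \eqref{gauss} follows.
\end{proof}

By \eqref{trace}, \eqref{energy} and Proposition \ref{density},
$\int_0^T\!\int|u^j|^2d\mu^j_tdt\leq C$. Consequently
\begin{equation}\label{Bbound}
\int_0^Tm(z^j)^2dt\leq C,\qquad\int_0^T|\cB(\mu^j_t,u^j,\phi)|\,dt\leq C\|\phi\|_{C^1}.
\end{equation}
For any $\phi\in C^2(\Om)$ with $\phi\geq0$, the function $\phi+j^{-1}\sup|\nabla\phi|$ is
admissible. So \eqref{A1}, \eqref{energy} and \eqref{Bbound} give, for
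$0\leq t_1\leq t_2\leq T$,
\begin{equation}\label{brakkej}
\mu^j_{t_2}(\phi)-\mu^j_{t_1}(\phi)\leq\int_{t_1}^{t_2}\cB(\mu^j_t,u^j,\phi)\,dt
+\frac Cj\|\phi\|_{C^2}.
\end{equation}

\begin{prop}\label{compact}
Along a subsequence, for every $t\geq0$,
\[
\mu^j_t\to\mu_t,\qquad F^j(t)\to F(t),\qquad u^j(t)\rightharpoonup u(t)\ \text{ in }V^{0,2}.
\]
Also $u^j\to u$ weakly in $L^p(0,T;V^{1,p})$ and strongly in $L^2(\Om\times(0,T))$. With
$\varphi(\cdot,t)=\varphi_{F(t)}$, assertions {\rm(c)}, {\rm(iv)} and {\rm(v)} of Theorem \ref{main}
hold.
\end{prop}

\begin{proof}
Fix $\phi\geq0$ in $C^2(\Om)$ and let $b_j(t)=\mu^j_t(\phi)-\int_0^t\cB(\mu^j_s,u^j,\phi)\,ds$. By
\eqref{brakkej}, $b_j$ differs by $O(1/j)$ from the monotone function
$\inf_{s\leq t}b_j(s)$. By \eqref{Bbound}, $\mu^j_t(\phi)$ is therefore uniformly $O(1/j)$-close
to functions of $t$ with equibounded values and variation. Helly's theorem, applied
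for a countable dense set of $\phi$, gives $\mu^j_t\to\mu_t$ for all $t$. Proposition
\ref{density} gives (iv).

The sets $F^j(t)$ have bounded perimeter, and by \eqref{A2} and \eqref{Bbound},
\[
|F^j(t_1)\sd F^j(t_2)|\leq C|t_2-t_1|^{1/2}+C/j .
\]
The Arzel\`a--Ascoli argument gives $F^j(t)\to F(t)$ uniformly on $[0,T]$. If $m_*$ is a weak
limit of $m(z^j)$ in $L^2(0,T)$, then $|F(t_1)\sd F(t_2)|\leq2\int_{t_1}^{t_2}m_*\,dt$. So
$\varphi\in C^{1/2}([0,T];L^1)$, and $\partial_t\varphi$ is a finite measure on $\Om\times(0,T)$.
Lower semicontinuity gives $\mu_{F(t)}\leq\mu_t$, and $\ka_1\mu_t(\Om)\leq E_0$ by \eqref{A1},
\eqref{A4} and \eqref{cancel}. This proves (c). At $t=0$ we have
$P(F^j(0))+j|F^j(0)\sd\Om^+(0)|\leq P(\Om^+(0))$. Hence $F(0)=\Om^+(0)$ and
$\mu_0(\Om)\leq P(\Om^+(0))$, which completes (v).

Let $w\in Y_N$ and $j\geq N$. By \eqref{force}, \eqref{tau} and \eqref{energy}, the functions
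$(f(z^j),w)$ are bounded in $L^{p'}(0,T)$. By \eqref{A3} and the Arzel\`a--Ascoli argument, a
subsequence of $(u^j(t),w)$ converges uniformly to a continuous function. Thus
$u^j(t)\rightharpoonup u(t)$ for every $t$, and $Q_Nu^j\to Q_Nu$ uniformly in $t$ for every $N$.
The weak convergence in $L^p(0,T;V^{1,p})$ now follows from \eqref{energy}. The strong
convergence follows from \eqref{tail} and \eqref{energy}.
\end{proof}

\begin{prop}\label{limit}
For a.e.\ $t$ we have $\mu_t\in\IM$ and $\mu_t=\mu_{F(t)}+2\mu_t'$ with $\mu'_t\in\IM$, and $\mu_t$
has a mean curvature $H$ with $SH=0$. Let $0\leq t_1<t_2\leq T$, and consider the measures
$d\bV^j=dV^j_t\,dt$ and $d\bV=dV_{\mu_t}dt$ on $Z=\Om\times G(d,d-1)\times[t_1,t_2]$. Then
$H,u\in L^2(\bV)^d$. For $\Psi\in C(Z)^d$ and $0\leq\phi\in C(\Om)$,
\begin{gather}
\int\Psi\cdot H^jd\bV^j\to\int\Psi\cdot H\,d\bV,\qquad
\int\phi|H|^2d\bV\leq\liminf_{j\to\infty}\int\phi|H^j|^2d\bV^j,\label{convH}\\
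\int\Psi\cdot u^jd\bV^j\to\int\Psi\cdot u\,d\bV,\qquad
\int\phi H^j\cdot u^jd\bV^j\to\int\phi H\cdot u\,d\bV.\label{convu}
\end{gather}
\end{prop}

\begin{proof}
Let $a_j(t)=\int|H^j|^2d\mu^j_t$. By \eqref{energy} and Fatou's lemma,
$\liminf_ja_j(t)<\infty$ for a.e.\ $t$. For such $t$, Theorem \ref{AW} gives the assertions
about $\mu_t$ and $\mu_t'$. It also shows that $V^j_t\to V_{\mu_t}$ along every subsequence on
which $a_j(t)$ is bounded. Using the indices with $a_j(t)\leq1+\liminf_ia_i(t)$, we see that
$V_{\mu_t}$ is measurable in $t$. For continuous $\psi$ and $\ep>0$ we have
\[
\big(|V^j_t(\psi)-V_{\mu_t}(\psi)|-\ep a_j(t)\big)_+\to0\qquad\text{for a.e.\ }t,
\]
because $a_j(t)$ is bounded along any subsequence on which this quantity is positive.
By dominated convergence, $\limsup_j\int_0^T|V^j_t(\psi)-V_{\mu_t}(\psi)|\,dt\leq C\ep$. As $\ep$
is arbitrary, $\bV^j\to\bV$ on $Z$.

By Theorem \ref{pairs}, every subsequence has a further subsequence along which
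\eqref{convH} holds for some $H\in L^2(\bV)^d$. Since $S=T_x\mu_t$ for $\bV$-a.e.\ $(x,S,t)$, we
may regard $H$ as a function of $(x,t)$. For smooth $X(x,t)$ we pass to the limit in
\[
\int S:\nabla X\,d\bV^j=-\int H^j\cdot X\,d\bV^j,\qquad\int SX\cdot H^jd\bV^j=0 .
\]
This shows that for a.e.\ $t$, $H(\cdot,t)$ is the mean curvature of $\mu_t$ and $SH=0$. The
limit is therefore unique, and \eqref{convH} holds for the whole sequence.

Let $w$ be a smooth field on $\Om\times[0,T]$ with $\|u-w\|_{L^2(0,T;W^{1,2})}\leq\ep\leq1$. By
\eqref{trace}, the density bounds and the strong convergence of $u^j$,
\[
\int|u-w|^2d\bV+\limsup_{j\to\infty}\int|u^j-w|^2d\bV^j\leq C\ep .
\]
With $w$ in place of both $u^j$ and $u$, \eqref{convu} follows from $\bV^j\to\bV$ and
\eqref{convH}. By the Cauchy--Schwarz inequality the error made by this substitution is
$O(\sqrt\ep)$. Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
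We already have (b), (c), (iv) and (v).

\emph{Proof of} (iii). Since $SH=0$,
\[
\int_{t_1}^{t_2}\cB(\mu_t,u,\phi)\,dt=\int_Z\big\{-\ka_2\phi|H|^2+\ka_2\nabla\phi\cdot H
+(\nabla\phi)^\perp\cdot u-\phi H\cdot u\big\}\,d\bV,
\]
with an integrable integrand. The same formula holds for the approximations. So (iii)
follows from \eqref{brakkej}, \eqref{convH} and \eqref{convu}.

\emph{Proof of} (a), (i) \emph{and} (ii). By \eqref{tau} and \eqref{energy} we may assume that
$\tau^j=\tau(\varphi^j,e(u^j))$ converges weakly to some $\hat\tau$ in $L^{p'}(\Om\times(0,T))$.
Define
\[
\langle R(t),w\rangle=\int_\Om\{u\otimes u:\nabla w-\hat\tau:e(w)\}\,dx
+\ka_1\int_\Om H\cdot w\,d\mu_t .
\]
We have $2p'<2(d+2)/d$, so $u\in L^{2p'}(\Om\times(0,T))$. By \eqref{trace} and (iv), the last
term is at most $C\|H\|_{L^2(\mu_t)}\|w\|_{W^{1,p}}$ in absolute value. As $p'<2$, it follows that
$R\in L^{p'}(0,T;(V^{1,p})^*)$. Letting $j\to\infty$ in \eqref{A3}, we find
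\[
(u(t),w)=(u_0,w)+\int_0^t\langle R,w\rangle\,ds
\]
for all $t\leq T$ and $w\in\bigcup_NY_N$, hence for all $w\in V^{1,p}$. Thus $\partial_tu=R$ and
$u(0)=u_0$. Since $V^{1,p}\subset L^{2p'}$, approximation by fields in $\mathcal V$ gives
$\int u\otimes u:\nabla u\,dx=0$ for a.e.\ $t$. So \eqref{chain} reads
\begin{equation}\label{kinetic}
\tfrac12\|u(T)\|^2+\int_0^T\!\!\int_\Om\hat\tau:e(u)\,dxdt
=\tfrac12\|u_0\|^2+\ka_1\int_0^T\!\!\int_\Om H\cdot u\,d\mu_tdt .
\end{equation}
On the other hand, \eqref{A4} says that
\[
\tfrac12\|u^j(T)\|^2+\int_0^T\!\!\int_\Om\tau^j:e(u^j)\,dxdt
\leq\tfrac12\|u_0\|^2+\ka_1\int_0^T\!\!\int_\Om H^j\cdot u^j\,d\mu^j_tdt+\delta .
\]
Using \eqref{convu} and $u^j(T)\rightharpoonup u(T)$, we conclude that
\[
\limsup_{j\to\infty}\int_0^T\!\!\int_\Om\tau^j:e(u^j)\,dxdt\leq\int_0^T\!\!\int_\Om\hat\tau:e(u)\,dxdt .
\]
Let $A\in L^p(\Om\times(0,T))$ take values in the symmetric matrices. Since
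$\varphi^j\to\varphi$ in measure, $\tau(\varphi^j,A)\to\tau(\varphi,A)$ in $L^{p'}$. By the
monotonicity in \eqref{tau},
\begin{align*}
0&\leq\limsup_{j\to\infty}\int_0^T\!\!\int_\Om(\tau^j-\tau(\varphi^j,A)):(e(u^j)-A)\,dxdt\\
&\leq\int_0^T\!\!\int_\Om(\hat\tau-\tau(\varphi,A)):(e(u)-A)\,dxdt .
\end{align*}
Take $A=e(u)-\ep A'$ with $A'$ arbitrary, divide by $\ep>0$ and let $\ep\to0$. This gives
$\hat\tau=\tau(\varphi,e(u))$. The equation $\partial_tu=R$, $u(0)=u_0$ now gives the identity in
(i). Adding \eqref{kinetic} to $\ka_1$ times (iii) with $\phi=1$, $t_1=0$, $t_2=T$ gives (ii). The
bounds on the whole half-line in (a) and (i) follow from (ii).

\emph{Proof of} (vi). Take $T=1$. Let $t\in(0,1]$ be a time at which the first assertions of
Proposition \ref{limit} hold, and let $\theta$ be the multiplicity of $\mu_t$. For $\mu_t$-a.e.\
$y$, the blow-ups of $\mu_t$ at $y$ converge to a hyperplane with multiplicity $\theta(y)$. The
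integral of $g_\sigma$ over a hyperplane through the origin is $1$. So by \eqref{gauss} and
\eqref{initial},
\[
\theta(y)\leq\liminf_{\sigma\to0}\mu_t(\rho_\sigma(\cdot-y))
\leq\theta_0+Ce^{-r_0^2/(8\ka_2t)}+Ct^\beta .
\]
Choose $T_1\leq1$ so that the right side is less than $2$ for $t\leq T_1$. For such $t$ we get
$\theta=1$ $\mu_t$-a.e. The decomposition $\mu_t=\mu_{F(t)}+2\mu_t'$ then forces $\mu'_t=0$, that
is, $\mu_t=\mu_{F(t)}$.
\end{proof}

\end{document}
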